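\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cT{{\mathcal T}}
\newcommand{\End}{\operatorname{End}}
\numberwithin{equation}{section}

\begin{document}

\title[Interchanging endomorphisms and transfer operators]{Interchanging
endomorphisms and transfer operators via redundancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen used product systems of Hilbert bimodules to prove that certain actions
of abelian semigroups can be interchanged with their transfer operators without
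changing the crossed product. We prove her theorem directly from the
definitions. One commutation relation determines all the redundancies, and
shows that the relations they impose on either system are the transfer
relations of the other. The argument applies to any two actions by
endomorphisms which are transfer operators for one another.
\end{abstract}
\maketitle

Exel \cite{E} forms the crossed product of a $C^*$-algebra $A$ by an
endomorphism $\alpha$ and a transfer operator $L$ in two steps. He first
defines a Toeplitz algebra by generators and relations, and then divides by an
ideal of \emph{redundancies}, whose generators are only described implicitly.
Larsen \cite{L} carried this construction over to actions of an abelian
semigroup $S$. Her Theorem 4.7 concerns two actions $\beta$ and $L$ by
endomorphisms, where $\beta_s$ is unital and $L_s$ is both a transfer operator
and a right inverse for $\beta_s$. It says that taking adjoints of the
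implementing operators gives an isomorphism
$$
A\rtimes_{L,\beta}S\cong A\rtimes_{\beta,L}S.
$$

The proof in \cite{L} builds a product system in the sense of Fowler \cite{F}
for each side, identifies the two crossed products with relative Cuntz-Pimsner
algebras, and compares the coisometric representations of the two product
systems. It draws on Propositions 2.1, 3.1, 3.3, 3.4 and Lemma 3.5 of that
paper.

For $S=\N$ other routes are known. Exel \cite[Theorem 4.7]{E} treats injective
endomorphisms with hereditary range, which covers $A\rtimes_{L,\beta}\N$.
Antonevich, Bakhtin and Lebedev \cite[\S4e]{ABL} show that, whenever
$\alpha(L(a))=\alpha(1)a\alpha(1)$ for all $a$, Exel's algebra is universal for
the relations $vav^*=\alpha(a)$ and $v^*av=L(a)$. Two applications of their
result give the isomorphism for $S=\N$. Kwa\'sniewski studies these systems by
means of $C^*$-correspondences in \cite[Theorem 4.22]{K2}, and makes the
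symmetry between the two maps explicit for corner interactions in \cite{K1}.
For the same relations over totally ordered groups see \cite{KL}, and for a
direct treatment of the redundancies of an automorphism see \cite{CS}.

We take the symmetric presentation from these papers, and we owe to
\cite[Proposition 4.3]{E} the observation that $(\alpha(c),vcv^*)$ is a
redundancy. Exel must then show that all the remaining redundancies are
consequences of these, which he does by passing to a second universal algebra
and working in the ideal of $A$ generated by $\alpha(1)$. Our simplification is
that in Larsen's situation \emph{there are no remaining redundancies to
consider}. The identity $av=vL(a)$ holds in the Toeplitz algebra itself, and it
forces every redundancy to have the form $(a,avv^*)$. The adjoint of the same
identity is the covariance relation needed for $v^*$. Thus one short
calculation deals with both crossed products, for every $S$, and no Hilbert
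modules are needed.

Section 1 contains the definitions, and section 2 the calculation just
described. In section 3 we read off Larsen's theorem. In section 4 we recover
its corollary on crossed products by isometries and give two examples. None of
the results quoted above is used in our proofs.

\section{The system $(A,S,\alpha,L)$ and its Toeplitz algebra}

We use the definitions of \cite[\S1]{L}, for a unital $C^*$-algebra $A$ and an
abelian semigroup $S$ with identity $0$. A \emph{system} $(A,S,\alpha,L)$
consists of an action $\alpha$ of $S$ by endomorphisms of $A$, not necessarily
unital, and an action $L$ of $S$ by positive linear maps on $A$ such that $L_s$
is a \emph{transfer operator} for $\alpha_s$, that is,
$$
L_s(\alpha_s(a)b)=aL_s(b)\quad\text{for }a,b\in A,\ s\in S.
$$

A \emph{Toeplitz covariant representation} $(\pi,V)$ of the system in a unital
$C^*$-algebra $B$, for instance $B=B(H)$, consists of a unital homomorphism
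$\pi:A\to B$ and a map $V:S\to B$ with $V_0=1$ and $V_{s+t}=V_sV_t$, such that
for all $a\in A$ and $s\in S$,
\begin{enumerate}
\item[(TC1)] $V_s\pi(a)=\pi(\alpha_s(a))V_s$,
\item[(TC2)] $V_s^*\pi(a)V_s=\pi(L_s(a))$.
\end{enumerate}
Since (TC2) gives $\Vert V_s\Vert^2\leq\Vert L_s(1)\Vert$, there is a unital
$C^*$-algebra generated by a universal such pair $(i_A,i_S)$. This is the
\emph{Toeplitz crossed product} $\cT(A,S,\alpha,L)$. When computing in this
algebra we write $a$ for $i_A(a)$ and $v_s$ for $i_S(s)$; injectivity of $i_A$
plays no role. A bar denotes closed linear span.

\begin{definition}
A \emph{redundancy at $s$} is a pair $(a,k)$ of elements of
$\cT(A,S,\alpha,L)$ with $a\in A$, $k\in\overline{Av_sv_s^*A}$ and
\begin{equation}\label{redundancy}
abv_s=kbv_s\quad\text{for all }b\in A.
\end{equation}
Let $R$ be the set of all differences $a-k$, where $(a,k)$ is a redundancy at
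some $s$ and $a\in\overline{A\alpha_s(A)A}$. The \emph{crossed product}
$A\rtimes_{\alpha,L}S$ is the quotient of $\cT(A,S,\alpha,L)$ by the closed
two-sided ideal generated by $R$.
\end{definition}

\section{The redundancies of a symmetric system}

We call $(A,S,\alpha,L)$ \emph{symmetric} if $(A,S,L,\alpha)$ is a system too.
This means that each $L_s$ is an endomorphism and that
\begin{equation}\label{symmetric}
\alpha_s(L_s(a)b)=a\alpha_s(b)\quad\text{for }a,b\in A,\ s\in S.
\end{equation}
It is exactly what is required for $A\rtimes_{L,\alpha}S$ to be defined.

\begin{lemma}\label{key}
Suppose that $(A,S,\alpha,L)$ is symmetric. Then in $\cT(A,S,\alpha,L)$ we have
\begin{enumerate}
\item[(i)] $v_s^*a=L_s(a)v_s^*$ for all $a\in A$ and $s\in S$;
\item[(ii)] $R=\{\alpha_s(c)-v_scv_s^*\mid c\in A,\ s\in S\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s$ and drop it from the notation. By (TC1), then (\ref{symmetric}) with
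$b=1$, and then (TC1) again,
\begin{equation}\label{commute}
av=a\alpha(1)v=\alpha(L(a))v=vL(a).
\end{equation}
Taking adjoints gives (i).

From (TC2) and (\ref{commute}) we get $vv^*bv=vL(b)=bv$ for all $b\in A$. Hence
$(a,avv^*)$ is a redundancy for every $a\in A$. Conversely, let $(a,k)$ be a
redundancy. The adjoint equation $v^*b^*vv^*=v^*b^*$ shows that right
multiplication by $vv^*$ fixes every element of $\overline{Avv^*A}$. So
(\ref{redundancy}) with $b=1$ gives
$$
k=kvv^*=avv^*.
$$

Finally, the $C^*$-subalgebra $\alpha(A)$ is a left ideal by (\ref{symmetric}),
hence an ideal, and so $\overline{A\alpha(A)A}=\alpha(A)$. The differences
contributed to $R$ by $s$ are therefore the elements $\alpha(c)-\alpha(c)vv^*$
with $c\in A$, and $\alpha(c)vv^*=vcv^*$ by (TC1).
\end{proof}

\section{The crossed products $A\rtimes_{\alpha,L}S$ and
$A\rtimes_{L,\alpha}S$}

We say that a Toeplitz covariant representation $(\pi,V)$ of $(A,S,\alpha,L)$
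is \emph{covariant} if it also satisfies
\begin{enumerate}
\item[(C)] $V_s\pi(a)V_s^*=\pi(\alpha_s(a))$ for all $a\in A$ and $s\in S$.
\end{enumerate}

\begin{prop}\label{swap}
Suppose that $(A,S,\alpha,L)$ is symmetric. Then $A\rtimes_{\alpha,L}S$ is
universal for covariant representations. The map $(\pi,V)\mapsto(\pi,V^*)$ is a
bijection from the covariant representations of $(A,S,\alpha,L)$ onto those of
$(A,S,L,\alpha)$. If $v_s$ and $w_s$ denote the canonical generators of the two
crossed products, there is an isomorphism
$$
A\rtimes_{\alpha,L}S\to A\rtimes_{L,\alpha}S,\qquad
a\mapsto a,\quad v_s\mapsto w_s^*.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{key}\,(ii), dividing by $R$ is the same as imposing (C). This is
the first claim.

Let $(\pi,V)$ be covariant for $(A,S,\alpha,L)$. The map $s\mapsto V_s^*$ is
multiplicative because $S$ is abelian. When we replace $(V,\alpha,L)$ by
$(V^*,L,\alpha)$, conditions (TC2) and (C) change places, and (TC1) becomes the
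relation of Lemma~\ref{key}\,(i). So $(\pi,V^*)$ is covariant for
$(A,S,L,\alpha)$. That system is symmetric too, so the same construction gives
the inverse map.

The universal properties now give homomorphisms in both directions which send
$a$ to $a$, with $v_s\mapsto w_s^*$ and $w_s\mapsto v_s^*$ respectively. Their
composites fix the generators, so they are mutually inverse.
\end{proof}

Larsen's theorem is a special case.

\begin{theo}[{\cite[Theorem 4.7]{L}}]\label{main}
Let $\beta$ and $L$ be actions of $S$ by endomorphisms of a unital
$C^*$-algebra $A$. Assume for every $s\in S$ that $L_s$ is a transfer operator
for $\beta_s$, that $\beta_s(1)=1$, and that
$\beta_s\circ L_s=\operatorname{id}$. Then $(\pi,V)\mapsto(\pi,V^*)$ is a
bijection between
\begin{enumerate}
\item[(a)] the Toeplitz covariant representations $(\pi,V)$ of $(A,S,L,\beta)$
with $V_s\pi(a)V_s^*=\pi(L_s(a))$ for all $a\in A$, $s\in S$, and
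\item[(b)] the Toeplitz covariant representations $(\pi,V^*)$ of
$(A,S,\beta,L)$ with $\pi(a)=\pi(a)V_s^*V_s$ for all $a\in A$, $s\in S$.
\end{enumerate}
This bijection induces an isomorphism
$A\rtimes_{L,\beta}S\cong A\rtimes_{\beta,L}S$.
\end{theo}

\begin{proof}
Since $\beta_s(L_s(a)b)=a\beta_s(b)$, both quadruples are symmetric systems.
The pairs in (a) are by definition the covariant representations of
$(A,S,L,\beta)$. For a Toeplitz covariant representation $(\pi,V^*)$ of
$(A,S,\beta,L)$, (TC1) turns (C) into
$\pi(\beta_s(a))V_s^*V_s=\pi(\beta_s(a))$. As $\beta_s$ is surjective, the
pairs in (b) are the covariant representations of $(A,S,\beta,L)$. Now apply
Proposition~\ref{swap}.
\end{proof}

\section{Applications and examples}

The semigroup crossed product $A\rtimes_LS$ of \cite{LR1} is universal for
pairs $(\pi,V)$ in which $\pi$ is a unital homomorphism, $V$ is a
representation of $S$ by isometries, and $V_s\pi(a)V_s^*=\pi(L_s(a))$ for all
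$a$ and $s$.

\begin{cor}[{\cite[Corollary 4.8]{L}}]\label{three}
For $\beta$ and $L$ as in Theorem~\ref{main}, both $A\rtimes_{\beta,L}S$ and
$A\rtimes_{L,\beta}S$ are isomorphic to $A\rtimes_LS$.
\end{cor}

\begin{proof}
By Proposition~\ref{swap} it is enough to show that the pairs just described
are the covariant representations of $(A,S,L,\beta)$. In a covariant
representation we have $V_s^*V_s=\pi(\beta_s(1))=1$, so it is such a pair.
Conversely, any such pair satisfies (C), and multiplying (C) on the right by
$V_s$ gives (TC1). The calculation (\ref{commute}) did not use (TC2), so it
applies to give $\pi(a)V_s=V_s\pi(\beta_s(a))$. Multiplying on the left by
$V_s^*$ gives (TC2).
\end{proof}

\begin{example}
The following application is \cite[Example 4.9]{L}. Let $\Gamma$ be the dual
group of $\Q/\Z$, written additively, and let $\N^*$ be the multiplicative
semigroup of positive integers. Multiplication by $n$ is a homeomorphism of
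$\Gamma$ onto the clopen subgroup $n\Gamma$. For $f\in C(\Gamma)$ put
$$
\beta_n(f)(x)=f(nx),\qquad
L_n(f)(x)=\begin{cases}f(x/n)&\text{if }x\in n\Gamma,\\
0&\text{otherwise.}\end{cases}
$$
These actions satisfy the hypotheses of Theorem~\ref{main}, and therefore
$C(\Gamma)\rtimes_{\beta,L}\N^*\cong C(\Gamma)\rtimes_L\N^*$. After a Fourier
transform, the latter is the algebra which Laca and Raeburn
\cite[Corollary 2.10]{LR2} identify with the Bost-Connes Hecke $C^*$-algebra.
\end{example}

\begin{example}
Proposition~\ref{swap} also covers systems in which neither action is unital or
injective. Take $A=\C^n$, and let $\N$ act by the powers of
$$
\alpha(x)=(0,x_1,\dots,x_{n-1})\quad\text{and}\quad L(x)=(x_2,\dots,x_n,0).
$$
Comparing coordinates shows that each map is a transfer operator for the other.
The diagonal matrices and the truncated forward shift in $M_n(\C)$ form a
covariant representation of $(A,\N,\alpha,L)$, and the corresponding
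representation of $(A,\N,L,\alpha)$ uses the backward shift.
\end{example}

\end{document}
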